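\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Oe}{\widehat{OE}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}

\title{A complete invariant for profinite completions of accessible groups}
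\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify up to isomorphism the profinite completions of the groups in the class $\A$ of accessible groups introduced by Bessa, Porto and Zalesskii. We deduce a formula for the genus of every group in $\A$, and solve the profinite isomorphism problem for virtually free groups. The completion detects the possible underlying graphs of a JSJ-decomposition under a separability condition on finite subgroups, but in general it detects only their numbers of vertices and edges. We also show that a finitely generated residually finite group with the same completion as a group in $\A$ is accessible.
\end{abstract}

\section{Introduction}

A finitely generated accessible group has a \emph{JSJ-decomposition}: it is the fundamental group of a reduced finite graph of groups whose edge groups are finite and whose vertex groups are finite or one-ended. It is natural to ask how much of this structure can be read from finite quotients. Not all of it can, since Baumslag \cite{Bau} found non-isomorphic virtually cyclic groups with the same profinite completion.

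Some hypothesis on the vertex groups is needed at present, because Remeslennikov's question, whether a free group is determined by its completion among finitely generated residually finite groups, is open. We use the setting of Bessa, Porto and Zalesskii \cite{BPZ1}. A profinite group is an \emph{$OE$-group} if it fixes a vertex in every action on a profinite tree with finite edge stabilizers. A finitely generated residually finite group is an \emph{$\Oe$-group} if its completion is an $OE$-group. The class $\A$ consists of the finitely generated residually finite accessible groups whose JSJ vertex groups are $\Oe$-groups. It contains all finitely generated virtually free groups, and no one-ended finitely generated residually finite group is known to lie outside it (see \cite[Section 2]{BPZ3}). The \emph{genus} $g(G,\A)$ is the number of isomorphism classes of groups $B\in\A$ with $\widehat B\cong\widehat G$.

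The main theorem of \cite{BPZ1} gives a necessary condition for two groups in $\A$ to have the same completion: their JSJ-decompositions have the same list of edge groups and the same list of completed vertex groups, up to isomorphism. It does not describe how these groups are attached to each other, and so leaves two questions.

\begin{question}\label{q1}
When exactly do two groups in $\A$ have isomorphic completions?
\end{question}

\begin{question}\label{q2}
Does the completion detect the underlying graph of a JSJ-decomposition?
\end{question}

Question \ref{q1} has been studied mainly for graphs with one edge: for finite vertex groups in \cite{GZ,BZ}, and for $\Oe$ vertex groups in \cite{BPZ2} (amalgamated products) and \cite{BPZ3} (HNN-extensions). The genus formulas of the last two papers involve a set $N^+$ defined by a generation condition inside $\widehat G$, and \cite{BPZ3} gives an upper bound for the number of isomorphism classes of profinite HNN-extensions. For the related problem of detecting free products and free factors see \cite{GJ,JSZ}.

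We answer Question \ref{q1} for all graphs. Let $(\G,\Gamma)$ be a graph of abstract or profinite groups with finite edge groups, and regard its vertex groups as pairwise disjoint. An edge $e$ gives an isomorphism $\theta_e=\partial_1\partial_0^{-1}$ from $K_e=\partial_0(\G(e))\le \G(d_0(e))$ onto a subgroup of $\G(d_1(e))$.

The \emph{fusion groupoid} $\F(\G)$ has as objects the finite subgroups of the vertex groups. Its morphisms are the isomorphisms obtained by composing conjugations inside vertex groups and restrictions of the maps $\theta_e^{\pm1}$. A \emph{class} is the set of objects of a connected component, and the \emph{multiplicity} $m(c)$ of a class $c$ is the number of edges $e$ with $K_e\in c$. We call
$$\D(\G)=\bigl((\G(v))_{v\in V(\Gamma)},\ \F(\G),\ m\bigr)$$
the \emph{fusion datum}. An isomorphism of fusion data is a bijection of the vertex sets, together with isomorphisms of the corresponding vertex groups, which carries one groupoid onto the other and preserves multiplicities. We write $\widehat\G$ for the result of completing all vertex groups of $\G$.

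\begin{thm}\label{main}
Let $G,B\in\A$ have JSJ-decompositions $(\G,\Gamma)$ and $(\B,\Delta)$. Then $\widehat G\cong\widehat B$ if and only if $\D(\widehat\G)\cong\D(\widehat\B)$.
\end{thm}

The `only if' part contains \cite[Theorem 1.1]{BPZ1}. The `if' part holds for arbitrary finitely generated residually finite vertex groups. When the vertex groups are finite the fusion datum is a finite object, which gives the following.

\begin{cor}\label{algorithm}
There is an algorithm which, given finite presentations of two virtually free groups, decides whether their profinite completions are isomorphic.
\end{cor}

The same problem is undecidable for finitely presented residually finite groups \cite{BW} and decidable for virtually polycyclic groups \cite{Se2}.

In Question \ref{q2} one must allow for the fact that sliding an edge changes the graph but not the group. Say that a group \emph{separates its finite subgroups} if any two of them that are conjugate in the completion are conjugate in the group. Finite groups and torsion-free groups have this property, as do virtually polycyclic groups \cite[Chapter 4, Theorem 7]{Se1}.

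\begin{thm}\label{graph}
Let $G,B\in\A$ with $\widehat G\cong\widehat B$, and suppose that the JSJ vertex groups of $B$ separate their finite subgroups. Then for every JSJ-decomposition $(\G,\Gamma)$ of $G$ there is a JSJ-decomposition $(\B,\Gamma)$ of $B$ over the same graph, with isomorphisms $\widehat{\G(v)}\to\widehat{\B(v)}$ that take each $\partial_i(\G(e))$ to a conjugate of $\partial_i(\B(e))$.
\end{thm}

Without this hypothesis nothing is detected about the graph except its size.

\begin{thm}\label{nograph}
Fix $n,l\ge1$. For every connected graph $\Gamma$ with $n$ vertices and $l$ edges there is a finitely presented group $G_\Gamma\in\A$, such that all the groups $G_\Gamma$ have isomorphic completions and every JSJ-decomposition of $G_\Gamma$ has underlying unoriented graph $\Gamma$.
\end{thm}

Next we compute the genus. If $\D=\D(\B)$, then $\widehat\D=\D(\widehat\B)$ depends only on $\D$. In Definition \ref{nielsen} we attach to $\D$ a finite set $\N(\D)$ of Nielsen classes of generating tuples.

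\begin{thm}\label{genus}
Let $G\in\A$ have JSJ-decomposition $(\G,\Gamma)$. Then
$$g(G,\A)=\sum_{\D}\,\bigl|\Aut(\D)\backslash\N(\D)\bigr|,$$
where $\D$ ranges over the isomorphism classes of fusion data of graphs of finitely generated residually finite groups with $\widehat\D\cong\D(\widehat\G)$. If $G$ is virtually free, the only term is $\D=\D(\G)$.
\end{thm}

The next corollary extends to all trees a rigidity phenomenon known for a single edge (cf.\ \cite[Theorem 1.3]{BPZ2}).

\begin{cor}\label{tree}
Let $G$ be the fundamental group of a finite tree of finite groups in which every edge group has abelian outer automorphism group (for instance, is cyclic). Then $g(G,\A)=1$.
\end{cor}

Finally, accessibility need only be assumed for one of the two groups. This is not automatic from residual finiteness, since Wilkes \cite{W} constructed an inaccessible finitely generated residually finite group.

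\begin{thm}\label{access}
If $G\in\A$, then every finitely generated residually finite group $B$ with $\widehat B\cong\widehat G$ is accessible.
\end{thm}

We do not prove that such a group $B$ belongs to $\A$. For free $G$ this would answer Remeslennikov's question.

Section 2 collects the facts on trees that we need. Theorem \ref{main} is proved in Section 3, Theorems \ref{graph}--\ref{genus} in Section 4, and Theorem \ref{access} in Section 5, which uses only Section 2.

\bigskip
Our references for profinite groups and profinite trees are \cite{RZ} and \cite{R}. Throughout, graphs of groups have finite connected underlying graphs and finite edge groups. Homomorphisms of profinite groups are continuous, maps are composed from right to left, and $x^g=g^{-1}xg$. The first Betti number of a group or graph is denoted by $b_1$.

\section{Preliminary Results}

Let $(\G,\Gamma)$ be a graph of profinite groups with vertex groups $P_v$, and let $D$ be a maximal subtree of $\Gamma$. The fundamental group has the profinite presentation
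\begin{equation}\label{pres}
P=\Pi_1(\G,\Gamma)=\bigl\langle P_v,\ t_e\ \big|\ t_e=1\ (e\in D),\ \ x^{t_e}=\theta_e(x)\ (x\in K_e)\bigr\rangle .
\end{equation}
As the edge groups are finite, each $P_v$ embeds in $P$ \cite[Proposition 6.5.1]{R}. The group $P$ acts on the \emph{standard profinite tree} $S$ \cite[Theorem 3.8]{ZM}, in which the edge $gK_e$ joins the vertices $gP_{d_0(e)}$ and $gt_eP_{d_1(e)}$. The set $E(S)$ is closed, and for every prime $p$ the sequence
\begin{equation}\label{exact}
0\longrightarrow\Z_p[[E(S)]]\longrightarrow\Z_p[[V(S)]]\longrightarrow\Z_p\longrightarrow0
\end{equation}
is exact. A finite group acting on a profinite tree fixes a vertex, and a non-empty fixed set of a profinite group is a profinite subtree \cite[Theorems 4.1.8 and 4.1.5]{R}.

If $(\G,\Gamma)$ is a graph of finitely generated residually finite groups, then $G=\pi_1(\G,\Gamma)$ is residually finite and $\widehat G=\Pi_1(\widehat\G,\Gamma)$.

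\begin{lem}\label{edges}
In a connected profinite graph with closed edge set and more than one vertex, every vertex lies on an edge. In particular, a connected profinite graph with finitely many edges is finite.
\end{lem}

\begin{proof}
The set of endpoints of edges is closed. A vertex outside it has a clopen neighbourhood that contains no edge and no endpoint of an edge, and misses some other vertex. This gives a disconnected quotient graph with two points.
\end{proof}

\begin{lem}\label{fusion}
Let $K\le P_v$ and $K'\le P_w$ be finite. An isomorphism $K\to K'$ belongs to $\F(\G)$ if and only if it is induced by conjugation in $P$.
\end{lem}

\begin{proof}
Morphisms of $\F(\G)$ are conjugations in $P$ by \eqref{pres}. Conversely, let $K^g=K'$. The subtree $S^K$ contains $1P_v$ and $gP_w$, and $C=C_P(K)$ acts on it. If $hK_e\in S^K$, then $x\mapsto x^h$ is a homomorphism $K\to K_e$, and this homomorphism determines the coset $Ch$. So $C\backslash S^K$ has finitely many edges, and by Lemma \ref{edges} it is a finite connected graph. Lifting a path, we get a finite path in $S^K$ from $1P_v$ to $zgP_w$ for some $z\in C$.

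Call a vertex $hP_u$ of $S^K$ good if the map $K\to K^h\le P_u$, $x\mapsto x^h$, lies in $\F(\G)$. This does not depend on the representative $h$. For an edge $hK_e$ of $S^K$ we have $x^{ht_e}=\theta_e(x^h)$ for $x\in K$, so one of its ends is good if and only if the other is. Since $1P_v$ is good, so is $zgP_w$. Finally, $x^{zg}=x^g$ for $x\in K$.
\end{proof}

A graph of groups is \emph{reduced} if neither $\partial_0$ nor $\partial_1$ is onto for any edge that is not a loop. Equivalently, every finite vertex group is the only object in its class. So being reduced is a property of the fusion datum.

\begin{lem}\label{maximal}
If $(\G,\Gamma)$ is reduced and $P_v^g\le P_w$ for some $g\in P$, then $v=w$ and $P_v^g=P_v$.
\end{lem}

\begin{proof}
If $P_v$ is infinite it fixes no edge of $S$, hence only one vertex, and so $gP_w=1P_v$. If $P_v$ is finite, then by Lemma \ref{fusion} the subgroup $P_v^g$ of $P_w$ lies in the class of $P_v$, which has only one object.
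\end{proof}

Once the vertex groups are fixed, a graph of groups is the same thing as the family $(\theta_e)$. Two such families are \emph{slide equivalent} if they are related by a sequence of the following moves:
\begin{itemize}
\item renaming the edges, or replacing some $\theta_e$ by $\theta_e^{-1}$;
\item replacing some $\theta_e$ by $\psi'\theta_e\psi$, where the isomorphisms $\psi,\psi'$ are composites of conjugations in vertex groups and restrictions of maps $\theta_f^{\pm1}$ with $f\ne e$.
\end{itemize}
The second move is a succession of the usual slides of the ends of $e$ along other edges. The moves preserve the fusion datum and the isomorphism type of the fundamental group.

\begin{prop}\label{slides}
Two JSJ-decompositions have isomorphic fundamental groups if and only if they become slide equivalent after their vertex sets and vertex groups are identified by a suitable bijection and suitable isomorphisms.
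\end{prop}

\begin{proof}
Only necessity needs proof. By Stallings' theorem the Bass--Serre trees of two JSJ-decompositions of a group have the same elliptic subgroups, so they lie in the same deformation space. If the group is virtually cyclic, the reduced tree is unique. Otherwise the deformation space is irreducible, and it is non-ascending because a finite group cannot properly contain a conjugate of itself. In a non-ascending deformation space any two reduced trees are connected by a finite sequence of slides \cite[Theorem 7.2]{GL}.
\end{proof}

\section{Detecting fusion}

A finitely generated profinite group is determined by its finite quotients \cite{DFPR}, and hence by the numbers of its homomorphisms to finite groups. We use a relative form of this principle. The counting argument in Lemma \ref{lovasz} is that of Lov\'asz \cite{Lo} and of Roquette's proof of Gasch\"utz's lemma \cite[Lemma 17.7.2]{FJ}. Relative counts of homomorphisms were used to study free factors in \cite{GJ}, and Gasch\"utz's lemma was used to construct isomorphisms between completions of semidirect products in \cite{Pi}.

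Fix a finite family $(P_v)_{v\in V}$ of finitely generated profinite groups. A \emph{local map} to a finite group $Q$ is a family $\rho=(\rho_v\colon P_v\to Q)$ of homomorphisms; we omit the subscript when it is clear. Two local maps $\rho,\sigma$ are \emph{equivalent} if for each $v$ the maps $\rho_v$ and $\sigma_v$ are conjugate in $Q$, by an element that may depend on $v$. If $P$ is a profinite group containing the $P_v$, let $\Hom_\rho(P,Q)$ be the set of homomorphisms $P\to Q$ that restrict to a local map equivalent to $\rho$. Let $\Epi_\rho(P,Q)$ be the subset of surjective ones.

Let $(\G,\Gamma)$ have vertex groups $(P_v)_{v\in V}$. We say that $\rho$ is \emph{compatible} with $\F(\G)$ if $\rho\psi$ and $\rho|_K$ are conjugate in $Q$ for every morphism $\psi\colon K\to K'$ of $\F(\G)$. It suffices to check this for the maps $\theta_e$.

\begin{lem}\label{count}
Let $P=\Pi_1(\G,\Gamma)$. If $\rho$ is not compatible with $\F(\G)$, then $\Hom_\rho(P,Q)$ is empty. If it is compatible, then
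$$|\Hom_\rho(P,Q)|=|Q|\cdot\frac{\prod_{e\in E(\Gamma)}|C_Q(\rho(K_e))|}{\prod_{v\in V}|C_Q(\rho(P_v))|}.$$
\end{lem}

\begin{proof}
The first statement follows from \eqref{pres}. Suppose that $\rho$ is compatible. Let $\Omega$ be the set of pairs $(\sigma,(q_e)_{e\in E(\Gamma)})$, where $\sigma$ is equivalent to $\rho$ and $q_e\in Q$ satisfies $\sigma(\theta_e(x))=\sigma(x)^{q_e}$ for all $x\in K_e$. For each $\sigma$ the possible $q_e$ form a coset of $C_Q(\sigma(K_e))$. Therefore
$$|\Omega|=\prod_v[Q:C_Q(\rho(P_v))]\cdot\prod_e|C_Q(\rho(K_e))|.$$

Fix $v_0\in V$. Given $f\in\Hom_\rho(P,Q)$ and $(a_v)\in Q^V$ with $a_{v_0}=1$, define an element of $\Omega$ by
$$\sigma_v(x)=f(x)^{a_v},\qquad q_e=a_{d_0(e)}^{-1}f(t_e)\,a_{d_1(e)}.$$
Every element of $\Omega$ arises exactly once. Indeed, the equations for $e\in D$ determine the $a_v$; the remaining equations then prescribe $f$ on the generators, and these values satisfy the relations \eqref{pres}. Thus $|\Omega|=|Q|^{|V|-1}|\Hom_\rho(P,Q)|$.
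\end{proof}

\begin{lem}\label{lovasz}
Let $P$ and $P'$ be finitely generated profinite groups containing the $P_v$. Suppose that $|\Hom_\rho(P,Q)|=|\Hom_\rho(P',Q)|$ for all $Q$ and $\rho$. Then there are an isomorphism $\nu\colon P\to P'$ and elements $g_v\in P'$ such that $\nu(x)=x^{g_v}$ for all $x\in P_v$.
\end{lem}

\begin{proof}
Sorting homomorphisms by their images gives
$$|\Hom_\rho(P,Q)|=\sum_{R\le Q}\ \sum_\sigma|\Epi_\sigma(P,R)|,$$
where $\sigma$ runs over the equivalence classes of local maps to $R$ that become equivalent to $\rho$ in $Q$. The only term with $R=Q$ is $|\Epi_\rho(P,Q)|$. By induction on $|Q|$ we get $|\Epi_\rho(P,Q)|=|\Epi_\rho(P',Q)|$ for all $Q$ and $\rho$.

For an open normal subgroup $U$ of $P'$, let $\rho_U$ be the local map given by $P'\to P'/U$. The sets $\Epi_{\rho_U}(P,P'/U)$ are finite and non-empty, and they form an inverse system. An element of the limit is an epimorphism $\nu\colon P\to P'$. For fixed $v$ the sets
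$$\{g\in P'\mid \nu(x)U=x^gU\text{ for all }x\in P_v\}$$
are closed, non-empty and decrease with $U$, so they have a common element $g_v$. By symmetry there is also an epimorphism $P'\to P$. Finitely generated profinite groups are Hopfian, so $\nu$ is an isomorphism.
\end{proof}

The next lemma recovers the edge groups from the numerator in Lemma \ref{count}.

\begin{lem}\label{marks}
Let $K_1,\dots,K_r$ and $L_1,\dots,L_s$ be closed subgroups of a profinite group $P$. Suppose that
$$\prod_i|C_Q(f(K_i))|=\prod_j|C_Q(f(L_j))|$$
for every homomorphism $f$ from $P$ to a finite group $Q$. Then $r=s$ and, after renumbering, $K_i$ is conjugate to $L_i$ for every $i$.
\end{lem}

\begin{proof}
Let $X$ be a finite continuous $P$-set, and let $X_n$ be $X$ with $n$ fixed points added. For $K\le P$, the centralizer of the image of $K$ in $\Sym(X_n)$ has order $(|X^K|+n)!\,z_K$. Here $z_K$ is the number of automorphisms of the $K$-set $X\setminus X^K$, which does not depend on $n$. Dividing the hypothesis for $\Sym(X_n)$ by the hypothesis for $\Sym(X_{n-1})$, we obtain
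$$\prod_i\bigl(n+|X^{K_i}|\bigr)=\prod_j\bigl(n+|X^{L_j}|\bigr)\qquad(n\ge1).$$
This is an identity of polynomials in $n$. So $r=s$ and $\sum_i|X^{K_i}|=\sum_j|X^{L_j}|$.

Let $R$ be a finite quotient of $P$. As $K$ runs over the conjugacy classes of subgroups of $R$, the functions $X\mapsto|X^K|$ on finite $R$-sets are linearly independent. This is Burnside's observation that $(R/L)^K$ is non-empty exactly when $K$ is conjugate into $L$, so that the matrix $(|(R/L)^K|)$ is triangular with non-zero diagonal. Hence some permutation matches the images of the $K_i$ with conjugates of the images of the $L_j$. There are finitely many permutations, so one of them works for every $R$. Compactness then gives conjugating elements in $P$.
\end{proof}

\begin{prop}\label{relative}
Let $(\G,\Gamma)$ and $(\B,\Delta)$ be graphs of groups with the same finitely generated profinite vertex groups $(P_v)_{v\in V}$, and with fundamental groups $P$ and $P'$. The following are equivalent.
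\begin{enumerate}
\item[(i)] There are an isomorphism $\nu\colon P\to P'$ and elements $g_v\in P'$ with $\nu(x)=x^{g_v}$ for all $x\in P_v$.
\item[(ii)] $\D(\G)=\D(\B)$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (ii). The two graphs of groups have the same compatible local maps. For such a map $\rho$, the number $|C_Q(\rho(K))|$ depends only on the class of $K$. As the multiplicities agree, Lemma \ref{count} gives the same value for $P$ and $P'$. Now (i) follows from Lemma \ref{lovasz}.

Assume (i). An isomorphism between finite subgroups of vertex groups is induced by conjugation in $P$ if and only if it is induced by conjugation in $P'$. So $\F(\G)=\F(\B)$ by Lemma \ref{fusion}.

Regard the groups $K_e$, for $e$ in $E(\Gamma)$ or in $E(\Delta)$, as subgroups of $P$ through the vertex groups containing them. Let $f\colon P\to Q$ be a homomorphism to a finite group, and let $\rho$ be its local map. Composition with $\nu$ is a bijection from $\Hom_\rho(P',Q)$ to the non-empty set $\Hom_\rho(P,Q)$. By Lemma \ref{count},
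$$\prod_{e\in E(\Gamma)}|C_Q(f(K_e))|=\prod_{e\in E(\Delta)}|C_Q(f(K_e))|.$$
Lemma \ref{marks} gives a bijection $\epsilon\colon E(\Gamma)\to E(\Delta)$ such that $K_e$ and $K_{\epsilon(e)}$ are conjugate in $P$. By Lemma \ref{fusion} they lie in the same class, so the multiplicities agree.
\end{proof}

\begin{thm}\label{profinite}
Let $(\G,\Gamma)$ and $(\B,\Delta)$ be graphs of finitely generated profinite groups. If $\D(\G)\cong\D(\B)$, then $\Pi_1(\G,\Gamma)\cong\Pi_1(\B,\Delta)$. The converse holds if both graphs of groups are reduced and all vertex groups are $OE$-groups.
\end{thm}

\begin{proof}
The first statement follows from Proposition \ref{relative}. For the converse let $\nu$ be an isomorphism of the fundamental groups. Each $\nu(\G(v))$ fixes a vertex of the standard tree of $(\B,\Delta)$, so $\nu(\G(v))^{h_v}\le\B(\varphi(v))$ for some element $h_v$ and some vertex $\varphi(v)$. In the same way each $\nu^{-1}(\B(w))$ is conjugate into some $\G(\varphi'(w))$. Lemma \ref{maximal}, applied to the composite inclusions, shows that $\varphi$ and $\varphi'$ are mutually inverse and that the inclusions are equalities. (This step is as in \cite{BPZ1}.) Identify $\G(v)$ with $\B(\varphi(v))$ by $x\mapsto\nu(x)^{h_v}$. Then condition (i) of Proposition \ref{relative} holds, and hence so does (ii).
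\end{proof}

\noindent{\it Proof of Theorem \ref{main}.} Apply Theorem \ref{profinite} to $(\widehat\G,\Gamma)$ and $(\widehat\B,\Delta)$. \qed

\bigskip
\noindent{\it Proof of Corollary \ref{algorithm}.} A finitely generated virtually free group is the fundamental group of a graph of finite groups \cite{KPS}, which may be taken to be reduced. We find one for each given presentation by enumerating reduced graphs of finite groups and sequences of Tietze transformations. The two fusion data are finite and can be listed. By Theorem \ref{main} it remains to test finitely many candidate isomorphisms between them. \qed

\begin{rem}
For one edge the criterion reads as follows. Let $H$ be a finite subgroup of finitely generated profinite $OE$-groups $P_1$ and $P_2$, and let $A_i\le\Aut(H)$ be the image of $N_{P_i}(H)$.

(i) Regluing $P_1\amalg_HP_2$ by $\theta\in\Aut(H)$ leaves the fusion datum unchanged exactly when
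$$\theta\in\langle A_1,A_2\rangle=\langle A_1,\theta^{-1}A_2\theta\rangle .$$
This condition in a finite group takes the place of the set $N^+$ of \cite{BPZ2}.

(ii) The profinite HNN-extensions of $P_1$ defined by $\theta,\theta'\in\Aut(H)$ are isomorphic exactly when some automorphism of $P_1$ preserving $H$ conjugates $\langle A_1,\theta\rangle$ to $\langle A_1,\theta'\rangle$. This gives the exact number of isomorphism classes, which is bounded above in \cite{BPZ3}.
\end{rem}

\section{The genus and the underlying graph}

Let $\D$ be the fusion datum of a graph of abstract or profinite groups, with groupoid $\F$. Let $c$ be a class consisting of groups of order $n$, and let $\F_c$ be the corresponding component of $\F$. Define $\F_c^+\subseteq\F_c$ to be the subgroupoid, with the same objects, generated by conjugations in vertex groups and by restrictions of morphisms of $\F$ between groups of order greater than $n$. It depends only on $\D$.

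For any $(\G,\Gamma)$ with datum $\D$, the definition of $\F$ gives two facts.
\begin{enumerate}
\item[(a)] $\F_c^+$ is generated by conjugations and by restrictions of the $\theta_e^{\pm1}$ with $|K_e|>n$.
\item[(b)] $\F_c$ is generated by $\F_c^+$ and the $m(c)$ maps $\theta_e$ with $K_e\in c$.
\end{enumerate}

\begin{deff}\label{nielsen}
A \emph{generating tuple} for $c$ is an $m(c)$-tuple of morphisms that generates $\F_c$ together with $\F_c^+$. Let $\N_c$ be the set of generating tuples modulo the following \emph{Nielsen moves}: permuting the entries; inverting an entry; replacing an entry $\theta$ by $\psi'\theta\psi$, where $\psi,\psi'$ lie in the groupoid generated by $\F_c^+$ and the other entries. Put
$$\N(\D)=\prod_{m(c)>0}\N_c .$$
\end{deff}

A generating tuple defines a connected graph $\Lambda$, whose vertices are the components of $\F_c^+$ and whose edges are the entries of the tuple. So $\F_c^+$ has at most $m(c)+1$ components. Choose one object in each. Every generating tuple is equivalent to one in the full subgroupoid on these objects, which is finite. Hence $\N(\D)$ is a finite set, and $\Aut(\D)$ acts on it.

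We shall use the following elementary fact. By slides and reversals of edges, a finite connected graph can be turned into a star with any prescribed centre, together with loops at the centre. To see this, first slide the edges of a maximal subtree to form the star, and then slide both ends of each remaining edge to the centre. Consequently, any two connected graphs with the same vertex set and the same number of edges are related by such moves.

\begin{prop}\label{fibre}
The slide equivalence classes of graphs of groups with fusion datum equal to $\D$ are in $\Aut(\D)$-equivariant bijection with $\N(\D)$.
\end{prop}

\begin{proof}
By (b), a family $(\theta_e)$ with datum $\D$ is a union of generating tuples, one for each class. In particular the empty tuple is generating when $m(c)=0$.

Conversely, take any such union, and let $\F'\subseteq\F$ be its fusion groupoid. On groups of order greater than that of every edge group, both groupoids consist of conjugations. Suppose they agree on groups of order greater than $n$, and let $c$ be a class of groups of order $n$. Then $\F'$ contains $\F_c^+$ and a generating tuple for $c$, so it contains $\F_c$. By downward induction $\F'=\F$. In particular the trivial subgroups form a single class, so the underlying graph is connected. The multiplicities are correct by construction.

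Finally, by (a), the slides of an edge $e$ with $K_e\in c$ are exactly the Nielsen moves of the third kind on the entry $\theta_e$. They do not change the tuples of the other classes.
\end{proof}

\noindent{\it Proof of Theorem \ref{genus}.} Let $B\in\A$ with $\widehat B\cong\widehat G$. By Proposition \ref{slides}, the datum of a JSJ-decomposition of $B$ depends, up to isomorphism, only on $B$. By Theorem \ref{main} it is one of the data in the sum.

Conversely, let $\D$ occur in the sum and let $(\B,\Delta)$ have datum $\D$. Then $(\B,\Delta)$ is reduced. Its vertex groups are $\Oe$-groups, hence finite or one-ended. Its fundamental group has completion $\widehat G$ by Theorem \ref{profinite} and is accessible by Theorem \ref{access}, so it lies in $\A$. By Propositions \ref{slides} and \ref{fibre}, the isomorphism classes of the groups obtained from $\D$ correspond to the orbits of $\Aut(\D)$ on $\N(\D)$.

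If $G$ is virtually free, all the vertex groups involved are finite, and so $\D=\widehat\D\cong\D(\G)$. \qed

\begin{rem}
Let $G=K\rtimes F_r$ with $K$ finite and $F_r$ free of rank $r$, and let $A$ be the image of $F_r$ in $\Out(K)$. The formula counts Nielsen classes of generating $r$-tuples of $A$ modulo the normalizer of $A$ in $\Out(K)$ (compare \cite{GZ,Pi}). For $K=C_{25}$, $A=C_5$ and $r=1$ it gives the two groups of \cite{Bau}.
\end{rem}

\noindent{\it Proof of Corollary \ref{tree}.} After collapsing edges we may assume that the tree of groups $(\G,\Gamma)$ is reduced. It suffices to show that $|\N_c|=1$ for each class $c$ with $m=m(c)>0$.

Each edge of $\Gamma$ separates $\Gamma$. By (a), each edge of the graph $\Lambda$ of the tuple $(\theta_e)_{K_e\in c}$ therefore separates $\Lambda$. Thus $\Lambda$ is a tree and $\F_c^+$ has $m+1$ components. Choose objects $K_0,\dots,K_m$ in them. By sliding to a star, every generating tuple is equivalent to one of the form $(\theta_i\colon K_0\to K_i)_{1\le i\le m}$.

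Fix one such tuple, and put $A_0=\Aut_{\F_c^+}(K_0)$ and $A_i=\theta_i^{-1}\Aut_{\F_c^+}(K_i)\theta_i$. These groups generate $A=\Aut_\F(K_0)$. They contain the inner automorphisms and $\Out(K_0)$ is abelian, so they are normal in $A$. For $a\in A_j$, replacing $\theta_i$ by $\theta_ia$ is a Nielsen move; when $j=i$, write $\theta_ia=(\theta_ia\theta_i^{-1})\theta_i$. By normality this move changes none of $A_0,\dots,A_m$. So we can reach every tuple $(\theta_ia_i)$ with $a_i\in A$, that is, every tuple of the above form. \qed

\bigskip
\noindent{\it Proof of Theorem \ref{graph}.} Start with any JSJ-decomposition $(\B,\Delta)$ of $B$, and denote its edge maps by $\eta_f$. By Theorem \ref{main} we may identify the vertex sets and the completed vertex groups so that $\D(\widehat\G)=\D(\widehat\B)$. Let $\F$ be the common groupoid, and call an object \emph{rational} if it lies in one of the abstract groups $\B(v)$. Fix a class $c$ with $m(c)>0$, consisting of groups of order $n$.

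Every object of $c$ is reached from the domain of some $\eta_f$ by conjugations and restrictions of edge maps of $\B$ and their inverses. These restrictions have rational domains and images. So every object of $c$ is conjugate, in its vertex group, to a rational one.

By (a), two rational objects in the same component of $\F_c^+$ are joined by a chain that alternates between conjugations and restrictions of maps $\eta_f^{\pm1}$ with $|\B(f)|>n$. Each conjugation in the chain goes between two finite subgroups of some $\B(v)$. By hypothesis these two subgroups are conjugate in $\B(v)$. So the two objects are also joined by a chain that uses only conjugations in the abstract vertex groups.

It follows that slides of the abstract graph of groups $(\B,\Delta)$ can move either end of an edge of class $c$ to any rational object in the same component of $\F_c^+$. From there the end can be slid along any other edge of class $c$ that meets this component. Hence every slide in the graph $\Lambda$ of the tuple given by $\B$ is induced by slides of $(\B,\Delta)$.

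The graphs $\Lambda$ given by $\B$ and by $\G$ are connected, have the same vertex set, and have $m(c)$ edges each. So we can make them coincide. Then we move the ends of each $\eta_f$ within their components, to rational conjugates of the domain and image of the corresponding $\theta_e$.

These moves change neither $\F$ nor the edges of the other classes. Treating the classes in turn, we obtain the required decomposition over $\Gamma$. \qed

\bigskip
\noindent{\it Proof of Theorem \ref{nograph}.} We use the classical failure of conjugacy separability for integral matrices (cf.\ \cite{Ste}). Let $\zeta$ be a primitive $23$rd root of unity. The ring $\mathcal O=\Z[\zeta]$ has class number $3$; let $I$ be a non-principal ideal. Let $a,b\in\SL_{23}(\Z)$ be matrices of $\zeta\oplus1$ acting on $\mathcal O\oplus\Z$ and on $I\oplus\Z$ respectively.

Consider the kernel of $1+x+\dots+x^{22}$ as an $\mathcal O$-module, with $\zeta$ acting as $x$. It is free for every generator $x$ of $\langle a\rangle$, and it is $I$ for $x=b$. So $\langle a\rangle$ and $\langle b\rangle$ are not conjugate in $\SL_{23}(\Z)$.

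On the other hand $I\otimes\widehat\Z\cong\mathcal O\otimes\widehat\Z$, so $a$ and $b$ are conjugate in $\mathrm{GL}_{23}(\widehat\Z)$. Rescaling the last summand, we can make the determinant of the conjugating matrix equal to $1$. By the congruence subgroup property \cite{BLS}, $\SL_{23}(\widehat\Z)$ is the profinite completion of $\SL_{23}(\Z)$.

Put $H=\Z^2\times\SL_{23}(\Z)^{2l}$. Suppose that $\widehat H$ acts on a profinite tree with finite edge stabilizers. Since $\Z^2$ is an $\Oe$-group \cite[Proposition 3.1]{BPZ1}, the normal subgroup $\widehat\Z^2$ fixes a vertex. Being infinite, it fixes only one, which is then fixed by $\widehat H$. So $H$ is an $\Oe$-group.

For $1\le i\le2l$ let $h_i\in\SL_{23}(\Z)^{2l}$ have $b$ in position $i$ and $a$ in all other positions. The elements $h_i$ are conjugate in $\widehat H$, while the subgroups $\langle h_i\rangle$ are pairwise non-conjugate in $H$.

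Orient the edges of $\Gamma$ and call them $e_1,\dots,e_l$. Place a copy of $H$ at every vertex, and let $\theta_{e_j}$ send $h_{2j-1}$ at $d_0(e_j)$ to $h_{2j}$ at $d_1(e_j)$. The fundamental group $G_\Gamma$ is finitely presented, hence accessible \cite{Du}, and it lies in $\A$.

No end of an edge is conjugate, in its vertex group, into an end of another edge. So no edge can be slid along another. By Proposition \ref{slides}, every JSJ-decomposition of $G_\Gamma$ has graph $\Gamma$.

Since $\Gamma$ is connected, the completed fusion groupoid is generated by conjugations and by the restrictions of the identity maps between any two of the $n$ copies of $\langle h_1\rangle$. The class of $\langle h_1\rangle$ has multiplicity $l$, and every other class has multiplicity $0$. This datum does not depend on $\Gamma$, so Theorem \ref{main} finishes the proof. \qed

\section{Detecting accessibility}

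We use two known theorems. The first is due to Swan \cite{Sw}: if $Q$ is a finite group and $N$ is a finitely generated projective $\Z[Q]$-module, then $\Q\otimes N$ is free over $\Q[Q]$. The second is due to Linnell \cite{Li}: given a finitely generated group and an integer $d$, there is a bound on the number of edges in its reduced splittings with edge groups of order at most $d$.

\begin{lem}\label{swan}
Let $L$ be a finitely generated residually finite group with $b_1(L)=0$, and let $K\le L$ be finite. Suppose that $H=\widehat L$ acts on a second countable profinite tree $S$ with closed edge set, that $K$ is the stabilizer of a vertex $x$, and that the action is free outside $Hx$. Then $L=K$.
\end{lem}

\begin{proof}
Fix a prime $p$, and let $M$ be the kernel of the augmentation $\Z_p[[H/K]]\to\Z_p$. From \eqref{exact} we obtain an exact sequence
$$0\longrightarrow M\longrightarrow\Z_p[[E(S)]]\longrightarrow\Z_p[[V(S)]]/\Z_p[[Hx]]\longrightarrow0 .$$
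A free action of a profinite group on a profinite space has a continuous section \cite[Lemma 5.6.5]{RZ}. So the middle term is a free $\Z_p[[H]]$-module.

Choose $H$-invariant clopen sets $V(S)=W_0\supseteq W_1\supseteq\cdots$ with intersection $Hx$, and write $W_i\setminus W_{i+1}\cong H\times Y_i$. The right-hand term is then the free $\Z_p[[H]]$-module on the one-point compactification of $\bigsqcup_iY_i$, pointed at infinity. Hence the sequence splits and $M$ is projective.

Let $N$ be the kernel of $\Z[L/K]\to\Z$. It is a quotient of the augmentation ideal of $L$. So it is finitely generated, and $\Z\otimes_LN$ is a quotient of the finite group $L/[L,L]$. Let $Q=H/W$ be a finite quotient, and put $N_Q=\Z[Q]\otimes_LN$.

Homomorphisms from $N$ to a finite $\Z_p[Q]$-module correspond to derivations of $L$ that vanish on $K$. Those from $M$ correspond to continuous derivations of $H$ that vanish on $K$. These two sets of derivations coincide because $H=\widehat L$. So $\Z_p\otimes N_Q$ is isomorphic to the module of coinvariants $M_W$, which is projective over $\Z_p[Q]$.

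This holds for every $p$, so $N_Q$ is projective over $\Z[Q]$. By Swan's theorem $\Q\otimes N_Q$ is free, and its rank is $\dim(\Q\otimes_LN)=0$. Thus $N_Q=0$ for every $Q$. Hence $M=\varprojlim M_W=0$, and so $H=K$.
\end{proof}

\noindent{\it Proof of Theorem \ref{access}.} Write $P=\widehat G=\widehat B$; in this proof subscripts denote stabilizers. Let $S$ be the standard profinite tree of a JSJ-decomposition of $G$, and let $X$ be the set of its vertices with infinite stabilizer. Choose an open normal subgroup $U$ of $P$ that acts freely on $S\setminus X$, and put
$$d=[P:U],\qquad k=|U\backslash X|,\qquad b=b_1(U\cap B).$$
Since $U$ acts freely on $E(S)$, the following holds.
\begin{enumerate}
\item[$(*)$] A non-trivial element of $U$ fixes at most one vertex of $S$. A non-trivial finite subgroup of $U$ fixes exactly one, and this vertex lies in $X$.
\end{enumerate}

Let $B=\pi_1(\B,\Delta)$ be any reduced splitting with finite edge groups. We must bound $|E(\Delta)|$. The vertex groups are finitely generated, so $P=\Pi_1(\widehat\B,\Delta)$. Let $T$ be the corresponding standard tree. For $x\in X$ the infinite $OE$-group $P_x$ fixes a unique vertex $\pi(x)$ of $T$, and the map $\pi$ is equivariant.

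\medskip
\emph{Step 1. The finite vertex groups of $\B$ have order at most $d$.}

Let $t\in V(T)$ with $P_t$ finite, and suppose that $U_t\ne1$. By $(*)$, $U_t$ fixes a unique vertex $x$ of $S$, and $x\in X$. As $P_t$ normalizes $U_t$, we get $P_t\le P_x\le P_{\pi(x)}$. The last group is infinite, which contradicts Lemma \ref{maximal}. So $P_t$ embeds in $P/U$.

\medskip
Let $Y$ be the finite graph $U\backslash T$. It is also the quotient of the Bass--Serre tree of $(\B,\Delta)$ by $U\cap B$. So $U\cap B$ is the fundamental group of a graph of groups over $Y$, with finite edge groups and with vertex groups $L_y$, say. Hence
\begin{equation}\label{betti}
b=b_1(Y)+\sum_{y\in V(Y)}b_1(L_y).
\end{equation}
For a vertex $y=Ut$ of $Y$, let $n(y)$ be the number of $U_t$-orbits on the set $\{x\in X\mid U_t\cap U_x\ne1\}$.

\medskip
\emph{Step 2. At most $k+b$ vertices of $Y$ have $n(y)\ge2$.}

For $x\in X$ put $T_x=\{t\in T\mid U_t\cap U_x\ne1\}$. This is the union of the fixed subtrees of the non-trivial elements of $U_x$, all of which contain $\pi(x)$. By $(*)$, an edge $f$ of $T$ lies in exactly one $T_x$ if $U_f\ne1$, and in none otherwise. So $U_x\backslash E(T_x)$ injects into $E(Y)$. By Lemma \ref{edges}, every vertex of $T_x$ other than $\pi(x)$ lies on an edge of $T_x$. Thus $T_x$ is a finite union of $U_x$-orbits, hence closed, and $U_x\backslash T_x$ is a finite connected graph.

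Let $Z$ be the disjoint union of the graphs $U_x\backslash T_x$, with $x$ running over representatives of $U\backslash X$. It has $k$ components, so $\chi(Z)\le k$. The natural map $Z\to Y$ is injective on edges, and it misses precisely the edges with trivial stabilizer in $U$; let $e_0$ be their number. A vertex $y$ has $n(y)$ preimages. Using \eqref{betti}, we get
$$\sum_{y}(n(y)-1)+e_0=\chi(Z)-\chi(Y)\le k+b-1 .$$
All edges at a vertex with $n(y)=0$ have trivial stabilizer. Choose a rooted maximal subtree of $Y$, and assign to each vertex other than the root the edge leading from it towards the root. This shows that at most $e_0+1$ vertices have $n(y)=0$. The inequality now gives the claim.

\medskip
\emph{Step 3. At most $2k+2b$ vertex groups of $\B$ are infinite.}

By \eqref{betti} and Step 2, all but at most $2k+2b$ vertices $y=Ut$ of $Y$ satisfy
$$t\notin\pi(X),\qquad b_1(L_y)=0,\qquad n(y)\le1 .$$
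We show that $U_t$, and hence $P_t$, is finite for such a vertex. As $P=UB$, we may take $t=g\widehat{\B(w)}$ with $g\in B$. Put $B'=g\B(w)g^{-1}$ and $L=U\cap B'\cong L_y$. Then $U_t=\widehat L$ and $P_t=U_tB'$.

If $n(y)=0$, then $U_t$ acts freely on $S$, and Lemma \ref{swan} applies with $K=1$.

If $n(y)=1$, then $U_t$ acts freely on $S$ outside the orbit of one vertex $x\in X$. The group $K=U_t\cap U_x$ fixes the distinct vertices $t$ and $\pi(x)$ of $T$. By Lemma \ref{edges} it fixes an edge at $t$. The stabilizer of such an edge is conjugate to a finite subgroup of $B'$ by an element of $P_t$, and hence also by an element of $U_t$. After changing $x$ within its $U_t$-orbit, $K$ is therefore a finite subgroup of $L$, and Lemma \ref{swan} applies again.

\medskip
\emph{Step 4. Conclusion.}

By Step 1, an edge of $\Delta$ whose group has order greater than $d$ has infinite vertex groups at both ends. Since $b_1(\Delta)\le b_1(B)$, Step 3 shows that there are at most $2k+2b+b_1(B)$ such edges. Collapsing them gives a reduced splitting of $B$ with edge groups of order at most $d$. Linnell's theorem bounds the number of its edges in terms of $B$ and $d$. So $|E(\Delta)|$ is bounded independently of the splitting, and $B$ is accessible. \qed

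\end{document}
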